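# A moving boundary model of electric breakdown: the transition threshold of the translating circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laplacian growth with kinetic undercooling of strength $\epsilon$ is an interface model for streamers, and it has a uniformly translating circle as a solution. Simulations led Kao, Brau, Ebert, Schäfer and Tanveer to the hypothesis that this circle tolerates only exponentially small perturbations as $\epsilon\to0$. We determine the threshold rigorously for the full nonlinear evolution. For perturbations analytic in a disk of radius $R>1$, the largest amplitude for which the body always stays convex and relaxes to a circle is $(1-R^{-2})^{(1+o(1))/\epsilon}$. A simple pole attains this threshold, and above it the tip becomes concave at a time that we identify. For polynomial perturbations of fixed degree the hypothesis fails: the basin of attraction shrinks at most like a power of $\epsilon$.

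PACS: 47.54.-r

Keywords: moving boundary, kinetic undercooling, nonlinear stability, transient growth, transition threshold

## 1 Introduction

A curved front advancing into a Laplacian field can be stable although a planar front is not, because growing disturbances are swept away from the tip. This mechanism was proposed for flames [5] and later applied to viscous fingers [6,7]. For weak regularization the transient growth is very large, and WKB arguments and simulations indicate that exponentially small disturbances can deform the front. Here we prove such a law, with its exact exponent, for an interface model of the streamers that precede sparks [8].

In this model a plane ionized body of area $\pi$ moves in a potential $\varphi$. The potential is harmonic outside the body, with $\nabla\varphi=\hat{\mathbf x}+o(1/|\mathbf x|)$ at infinity. On the interface,
$$v_n=\mathbf n\cdot\nabla\varphi,\qquad \varphi=\epsilon\,\mathbf n\cdot\nabla\varphi, \tag{1}$$
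where $\mathbf n$ is the outward normal and $v_n$ the normal velocity. The unit circle moving with speed $2/(1+\epsilon)$ is a solution.

Meulenbroek, Ebert and Schäfer [3] solved the linearized problem for $\epsilon=1$. Tanveer et al. [2] showed for all $\epsilon>0$ that the nonzero eigenvalues have negative real part. The closest work is that of Kao et al. [1], who gave numerical evidence of nonlinear stability. For the perturbation $\eta\omega^{10}$ and $0.12\le\epsilon\le0.24$ they fitted the range of validity of the linear theory by $\ln\eta=-0.5/\epsilon-4.66$. They suggested that the basin of attraction also shrinks exponentially. Non-analytic travelling waves are constructed in [4], and corner formation in other geometries is studied in [9]. With surface tension in place of kinetic undercooling, nonlinear stability is proved in [10]. We know of no earlier proof of a sharp threshold for either regularization.

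Our proof rests on two observations. First, the linearized flow conserves a norm whose weights are essentially the Taylor coefficients of $(1-z)^{-2/\epsilon}$. These are log-concave, so nonlinear terms cost only powers of $\epsilon$. Second, the maximal amplification in finite time solves a Hamilton–Jacobi equation that preserves concavity. This lets us follow the most amplified wave packet in the nonlinear problem.

Several tools are borrowed: Morawetz-type identities [11], norms that demand different regularity at sources and sinks [12], commutator estimates [13], time-dependent Fourier weights [14], and Gaussian beams [15].

Section 2 gives the equations and the results. Section 3 treats the linearized evolution. Section 4 treats the nonlinear evolution below and above the threshold. Technical estimates are proved in the Appendix.

## 2 Conformal mapping and results

### 2A The evolution equation

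Let $f=a/\omega+a_0+\dots$, with $a>0$, map the unit disk onto the exterior of the body. Let $\Phi=a/\omega+O(1)$ be the complex potential. On $\omega=e^{i\alpha}$ we write $h=\sum h_n\omega^n$, $D=\omega\partial_\omega=-i\partial_\alpha$ and $\Lambda=|D|$. The projection onto the modes $n\ge2$ is denoted by $\Pi$, and $m=1/\epsilon$. Conditions (1) become [1]
$${\rm Re}\,\frac{f_t}{Df}=\frac{{\rm Re}\,D\Phi}{|f_\omega|^2},\qquad |f_\omega|\,{\rm Re}\,\Phi=-\epsilon\,{\rm Re}\,D\Phi .$$

We use the time $\tau=2t/(1+\epsilon)$ and the unknown $u=\Pi u$ defined by
$$-\omega^2f_\omega=a\,e^{u},\qquad a^{-2}=1-\sum_{n\ge2}\frac{|(e^u)_n|^2}{n-1}. \tag{2}$$
The second relation says that the area is $\pi$. Put $r={\rm Re}\,u$ and ${\rm Re}\,\Phi=2\epsilon a v/(1+\epsilon)$. Since ${\rm Re}\,D\Phi=\Lambda\,{\rm Re}\,\Phi-2a\cos\alpha$, the boundary conditions read
$$(ae^r+\epsilon\Lambda)v=(1+\epsilon)\cos\alpha,\qquad f_\tau=-Q\,Df. \tag{3}$$
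Here $Q=q+i\tilde q$, where $q=ve^{-r}$ and $\tilde q$ is the conjugate function with mean zero. Applying $D$ to the second equation gives
$$u_\tau=-\Pi\,[\,Q\,Du+(D-1)Q\,]. \tag{4}$$

Conversely, let $u$ solve (4), and define $f$ by (2) and $a_0'=aQ_1$. Then $f_\tau+QDf$ is a real multiple of $f-a_0$. The velocity $-QDf$ conserves area, because $\int ve^r d\alpha=0$, so this multiple vanishes.

If $|u|<\ln2$, then $f=a(1/\omega+\beta)$ with $|\beta'|<1$. Such an $f$ is univalent, since $|\omega_1^{-1}-\omega_2^{-1}|\ge|\omega_1-\omega_2|$. The curvature of the interface is
$$\kappa=(1-{\rm Re}\,Du)/(ae^r). \tag{5}$$

### 2B Results

We take $f(\omega,0)=a(0)[1/\omega+\beta(\omega)]$, where $\beta=\sum_{k\ge0}\beta_k\omega^k$ is $C^\infty$ on the closed disk and $a(0)$ normalizes the area. No symmetry is assumed. With the rising factorial $(x)_k$, define
$$B_k=\frac{(2/\epsilon)_k}{k!},\qquad \|\beta\|_*^2=\sum_{k\ge1}k^3B_k|\beta_k|^2,\qquad S_R=-\ln(1-R^{-2}).$$

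**(I) Below the threshold.** *There are absolute constants $K,c,\epsilon_0>0$ with the following property. If $\epsilon\le\epsilon_0$ and $\|\beta\|_*\le\epsilon^K$, then the interface is smooth and strictly convex for all $\tau\ge0$. Moreover, for some $z_\infty\in\mathbb C$,*
$$\|f-\omega^{-1}-\tau-z_\infty\|_{C^2(|\omega|=1)}\le\epsilon^{-K}\|\beta\|_*\,e^{-c\epsilon^2\tau}.$$

**(II) Above the threshold.** *Fix $R>1$ and $0<S<S_R$, and let $T_S\in(R-1,\infty)$ be the time defined in Subsection 3C. The following statements hold for small $\epsilon$, with constants $c,C>0$ independent of $\epsilon$.*

*(a) Let $\beta=\eta R/(R-\omega)$, where $\eta\in\mathbb C$ and $\epsilon\ln|\eta|\to-S$. There are times $T_\epsilon\to T_S$ such that the interface is smooth for $\tau\le T_\epsilon$ and strictly convex for $\tau\le T_\epsilon-C\epsilon\ln(1/\epsilon)$. At $\tau=T_\epsilon$ it has $\kappa\le-c\epsilon^{-1/4}$ at a point with $|\alpha|\le C\epsilon$.*

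*(b) There are polynomials $\beta$ of degree $O(1/\epsilon)$, with $\sup_{|\omega|<R}|\beta|\le e^{-S/\epsilon}$, whose solutions are smooth up to a time independent of $\epsilon$. At that time the tangent turns in the concave sense through an angle at least $c$, along an arc of length at most $C\epsilon$.*

Let $\eta_R(\epsilon)$ be the supremum of all $\eta$ such that every $\beta$ with $\sup_{|\omega|<R}|\beta|\le\eta$ gives a convex solution that converges to a circle. If $|\beta_k|\le\eta R^{-k}$, then $k^3B_k\le(2m)_3(2m+3)_k/k!$ gives
$$\|\beta\|_*^2\le\eta^2(2m)_3(1-R^{-2})^{-2m-3}.$$
Hence (I) and (IIb) imply
$$\boxed{\ \lim_{\epsilon\to0}\epsilon\ln\eta_R(\epsilon)=\ln(1-R^{-2}).\ } \tag{6}$$
By (I) and (IIa), the same exponent is critical for the fixed profile $R/(R-\omega)$.

For a polynomial of fixed degree $N$ we have $\|\beta\|_*\le C_N\epsilon^{-N/2}\max|\beta_k|$. The basin of attraction therefore contains all such polynomials with
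$$\max|\beta_k|\le c_N\,\epsilon^{K+N/2}. \tag{7}$$

## 3 Infinitesimal perturbations

### 3A A conserved norm

To first order, $v=\cos\alpha-(1+\epsilon\Lambda)^{-1}(r\cos\alpha)$. Equation (4) becomes $u_\tau=Lu$, where
$$(Lu)_n=A_n^+u_{n+1}-A_n^-u_{n-1},\qquad A_n^+=\frac{(n-1)(2+\epsilon n)}{2(1+\epsilon n)},\qquad A_n^-=\frac{(n-1)\epsilon n}{2(1+\epsilon n)}.$$
With $u_n=-(n-1)\beta_{n-1}$, this is the recursion of [1]. The weights
$$W_n^2=\frac{1+\epsilon n}{n-1}B_n$$
satisfy $W_n^2A_n^+=W_{n+1}^2A^-_{n+1}$. So $y_n=W_nu_n$ obeys
$$y_n'=j_ny_{n+1}-j_{n-1}y_{n-1},\qquad 4j_n^2=4A_n^+A^-_{n+1}=n(n-1)-\mu\theta_n, \tag{8}$$
where
$$\mu=m(m-1),\qquad \theta_n=\frac{n(n-1)}{(n+m)(n+m+1)},\qquad j_1=0 .$$
Thus $\sum|y_n|^2$ is conserved. A related identity for eigenfunctions appears in [2, Section 4.2].

### 3B Exponential relaxation

Let $m\ge4$ and $n_0=\lceil8m\rceil$. Put $e_n=\max(n,n_0)-1-j_n-j_{n-1}$ and
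$$E(u)=\sum_{n\ge2}\left(j_n|y_n+y_{n+1}|^2+e_n|y_n|^2\right).$$
This form gives little weight to alternating sequences, which describe fine structure at the back of the circle. We show that along solutions of (8)
$$E'\le-c\,\epsilon^2E, \tag{9}$$
with an absolute constant $c>0$.

Define
$$\gamma_n=n-\tfrac12-2j_n=\frac{1/4+\mu\theta_n}{n-\frac12+2j_n}.$$
Then $n-1-j_n-j_{n-1}=(\gamma_n+\gamma_{n-1})/2$, and therefore
$$\frac1{16n}\le e_n\le\frac{Cm^2}{n+m}. \tag{10}$$

Let $d_n=j_n^2-j_{n-1}^2$. Summation by parts in (8) gives
$$\Big(\sum(\max(n,n_0)-1)|y_n|^2\Big)'=-2\sum_{n\ge n_0}j_n{\rm Re}\,y_n\bar y_{n+1},\qquad \Big(\sum j_n{\rm Re}\,y_n\bar y_{n+1}\Big)'=-\sum d_n|y_n|^2 .$$
Since $E$ is the first of these quantities plus twice the second,
$$E'=-\sum_{n\ge n_0}j_n|y_n+y_{n+1}|^2-\sum_{n\ge2}k_n|y_n|^2 . \tag{11}$$
Here $k_n=2d_n$ for $n<n_0$, $k_{n_0}=2d_{n_0}-j_{n_0}$, and $k_n=2d_n-j_n-j_{n-1}$ for $n>n_0$.

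For $n\ge n_0$ we have
$$0\le\frac{\theta_n}{\theta_{n-1}}-1=\frac{2(m+1)}{(n-2)(n+m+1)}\le\frac1{2n}.$$
Both $\gamma_n$ and $\gamma_{n-1}$ are at least $\mu\theta_{n-1}/(2n)$, so
$$2d_n-j_n-j_{n-1}=\frac{\gamma_n+\gamma_{n-1}}2-\frac\mu2(\theta_n-\theta_{n-1})\ge\frac{\mu\theta_{n-1}}{4n}\ge\frac{cm^2}n .$$
Hence $k_n\ge ce_n$ for $n>n_0$, and $k_{n_0}\ge j_{n_0-1}\ge1$.

For $n<n_0$, write $4j_n^2=n(n-1)\phi_n$, where $\phi_n=1-\mu/[(n+m)(n+m+1)]$ is increasing. Then $k_n\ge(n-1)\phi_n\ge\phi_2\ge\epsilon$. The terms of $E$ not yet controlled by (11) sum to at most $Cm\sum_{n\le n_0}|y_n|^2$. This proves (9).

### 3C Maximal amplification in finite time

For $\xi=\epsilon n$ and $u_{n\pm1}=e^{\mp p}u_n$, the operator $L$ acts to leading order as multiplication by $H/\epsilon$, where
$$H(\xi,p)=\frac{\xi\cosh p}{1+\xi}-\xi\sinh p .$$
Let $T$ be a final time and $\sigma=T-\tau$. We solve
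$$\Psi_\sigma=H(\xi,\Psi_\xi)+V(\xi),\qquad\Psi(\xi,0)=0,\qquad\xi\ge0. \tag{12}$$
The auxiliary term $V$ will absorb the nonlinearity. It is smooth, nonincreasing and compactly supported, with $|V'|<(1+\xi)^{-2}$ and $|V''|\le(1+\xi)^{-3}$. We put $\nu=V(0)$, and we allow $V=0$.

We claim that $\Psi$ is smooth for all $\sigma\ge0$, and that for bounded $\sigma$
$$0\le\Psi_\xi\le\frac{C\sigma}{(1+\xi)^2},\qquad-\frac C{(1+\xi)^3}\le\Psi_{\xi\xi}\le0,\qquad0\le H(\xi,\Psi_\xi)\le\Psi_\sigma,\qquad\Psi(0,\sigma)=\nu\sigma. \tag{13}$$
Moreover, $\Psi_{\xi\xi}<0$ for $\sigma>0$.

The characteristics start at $(\xi_0,0)$ and obey
$$\frac{d\xi}{d\sigma}=U:=-H_p=\xi\Big(\cosh p-\frac{\sinh p}{1+\xi}\Big),\qquad\frac{dp}{d\sigma}=\frac{\cosh p}{(1+\xi)^2}-\sinh p+V' .$$
The last expression is positive at $p=0$ and at most $(1+\xi)^{-2}$ for $p\ge0$. So $0\le p\le\sigma(1+\xi_0)^{-2}$ and $\xi_0\le\xi\le C\xi_0$. Along a characteristic $H+V$ is constant and $V$ does not increase, which gives $H\ge0$.

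The second derivative $z=\Psi_{\xi\xi}$ starts at zero and satisfies
$$\frac{dz}{d\sigma}=Hz^2+2H_{\xi p}z-\frac{2\cosh p}{(1+\xi)^3}+V'',\qquad H_{\xi p}<0 .$$
The right side is negative at $z=0$ and at least $-C(1+\xi)^{-3}$ for $z\le0$. Thus $z$ stays negative and bounded, so the characteristics never cross. This proves the claim.

For $V=0$ define
$$\mathcal S(T)=\max_{\xi\ge0}\,[\Psi(\xi,T)-\xi\ln R].$$
On $\xi=0$ we have $p=\ln(1+\sigma)$. So $\mathcal S=0$ for $T\le R-1$. For $T>R-1$ the maximum is nondegenerate and lies at a point $\xi_T>0$, and $\mathcal S'(T)=H>0$.

To find $\mathcal S(\infty)$, let $p_h(\xi)$ be the root of $H(\xi,p)=h$. It decreases with $h$, and
$$p_0=\tfrac12\ln(1+2/\xi),\qquad\int_0^\xi p_0=\xi p_0(\xi)+\ln(1+\xi/2).$$
The maximum of $\int_0^\xi p_0-\xi\ln R$ is attained at $\xi_R=2/(R^2-1)$ and equals $S_R$. Since $H\ge0$ implies $\Psi_\xi\le p_0$, we get $\mathcal S\le S_R$.

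Conversely, the characteristic from $\xi_0\in(0,\xi_R)$ has $H=h=\xi_0/(1+\xi_0)$ and $U\ge h$. It reaches $\xi_R$ in finite time, and there $\Psi\ge\int_{\xi_0}^{\xi_R}p_h$. Letting $\xi_0\to0$ gives $\mathcal S(\infty)=S_R$ by monotone convergence. For each $0<S<S_R$ there is therefore a unique $T_S>R-1$ with
$$\mathcal S(T_S)=S .$$

From now on, $\xi_0>0$ denotes the starting point of the maximizing characteristic for $T=T_S$. We fix $V$ with $\nu>0$ and support in $[0,\xi_0/2]$. Characteristics starting beyond this support are unaffected. By concavity, neither $\xi_T$ nor $\mathcal S(T)$ changes for $T$ near $T_S$. Our constants are uniform for such $T$.

With $\langle n\rangle=1+\epsilon|n|$, define the time-dependent norms
$$\mathcal N_s(h)^2=\epsilon^{-1}\sum_n\langle n\rangle^{2s}e^{2\Psi(\epsilon|n|,\sigma)/\epsilon}|h_n|^2,\qquad s=2,3.$$
Along solutions of $h_\tau=Lh$ they satisfy
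$$(\mathcal N_s^2)'\le C\mathcal N_s^2, \tag{14}$$
with $C$ independent of $\epsilon$. To see this, put $P_n=\langle n\rangle^se^{\Psi/\epsilon}$ and $Y_n=P_nh_n$. Then
$$\tfrac12\Big(\sum|Y_n|^2\Big)'=-\epsilon^{-1}\sum\Psi_\sigma|Y_n|^2+\sum\Big(A_n^+\frac{P_n}{P_{n+1}}-A_{n+1}^-\frac{P_{n+1}}{P_n}\Big){\rm Re}\,Y_n\bar Y_{n+1}.$$
By (13), $\ln(P_{n+1}/P_n)=\Psi_\xi+O(\epsilon/\langle n\rangle)$. The coefficient in the last sum is thus $\epsilon^{-1}H(\xi,\Psi_\xi)+O(1)$, uniformly in $n$. The function $H(\xi,\Psi_\xi)$ is Lipschitz in $\xi$ and lies between $0$ and $\Psi_\sigma$. This gives (14).

### 3D Localized perturbations of maximal growth

Consider $u^a_n=Y(\epsilon n,\tau)e^{-\Psi(\epsilon n,\sigma)/\epsilon}$, where $Y$ is smooth and supported in a fixed compact subset of $\xi>\xi_0/2$. By (12), the terms of order $1/\epsilon$ cancel in the residual $\rho=Lu^a-u^a_\tau$. Taylor expansion leaves
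$$e^{\Psi/\epsilon}\rho_n=-Y_\tau+UY_\xi+\tfrac\epsilon2HY_{\xi\xi}+\lambda Y+O\big(\epsilon|Y|+\epsilon|Y_\xi|+\epsilon^2|Y_{\xi\xi}|+\epsilon^2|Y_{\xi\xi\xi}|\big). \tag{15}$$
Here $U$ and $H$ are evaluated at $p=\Psi_\xi$, and $\lambda(\xi,\sigma)$ is real, smooth and independent of $\epsilon$. The remainder is maximized over $|\xi-\epsilon n|\le\epsilon$. We use two choices of $Y$.

*Gaussian packet.* Let $\xi_c(\tau)$ be the characteristic with $\xi_c(0)=\xi_T$, so that $\xi_c'=-U$. Put $d=\xi-\xi_c$. With a fixed narrow cutoff $\chi$, equal to 1 near zero, set
$$Y=Y_*\,A(\tau)\chi(d)\,e^{-d^2/(2\epsilon w(\tau))},\qquad w'=H-2U_\xi w,\qquad \frac{A'}A=\lambda-\frac H{2w}.$$
The coefficients are taken at $\xi_c$, and $U_\xi$ is the total derivative of $U(\xi,\Psi_\xi)$. We start from $A=1$ and $w=-1/\Psi_{\xi\xi}(\xi_T,T)$. Since $H>0$, both $w$ and $A$ stay between positive constants.

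These equations cancel the terms of size $d/\epsilon$, $d^2/\epsilon$ and $1$ in (15). What remains is $O(\sqrt\epsilon\,|Y_*|e^{-cd^2/\epsilon})$. Hence
$$\mathcal N_3(u^a)\le C\epsilon^{-3/4}|Y_*|,\qquad\mathcal N_2(\rho)\le C\epsilon^{-1/4}|Y_*|. \tag{16}$$

*Broad-band packet.* Let $Y=\delta\epsilon\,\psi$, where $\psi_\tau=U\psi_\xi+\lambda\psi$. We choose $\psi(\cdot,T)\ge0$ smooth, with integral 1 and support near $\xi_0$. The support moves along characteristics, and (15) gives
$$\mathcal N_3(u^a)\le C\delta,\qquad\mathcal N_2(\rho)\le C\delta\epsilon. \tag{17}$$

## 4 Nonlinear evolution

### 4A Structure of the nonlinear terms

Call an even sequence $\Omega_n$ *admissible* if $\Omega_0=1$ and $\ln\Omega_n$ is nondecreasing and concave for $n\ge0$. Put
$$\|h\|_s^2=\epsilon^{-1}\sum\langle n\rangle^{2s}\Omega_n^2|h_n|^2 .$$
The Cauchy–Schwarz inequality gives
$$\sum\langle n\rangle^{s-1}\Omega_n|h_n|\le2\|h\|_s,\qquad\text{so that}\qquad |h|+\epsilon|Dh|\le2\|h\|_2 . \tag{18}$$

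The Appendix proves three estimates that hold for every admissible weight. The first is
$$\|h_1\cdots h_k\|_s\le k^s\sum_i\|h_i\|_s\prod_{l\ne i}2\|h_l\|_1 . \tag{19}$$
It remains true if Fourier multipliers bounded by 1 are inserted between the factors. Second, if $h$ has no positive frequencies, then
$$\|\Pi(gh)\|_s\le2\|g\|_s\|h\|_1 . \tag{20}$$
Third, let $s\ge2$ and $\Theta\ge1$. Let $P$ be a multiplier with $|P_n|\le\Theta\langle n\rangle^s\Omega_n$ and $|P_{n+1}-P_n|\le\Theta\epsilon\langle n\rangle^{s-1}\max(\Omega_n,\Omega_{n+1})$. Then
$$\epsilon^{-1/2}\|[P,b\partial_\alpha]h\|_{L^2}\le C_s\Theta\epsilon^{-1}\big(\|b\|_s\|h\|_2+\|b\|_2\|h\|_s\big). \tag{21}$$

In (4) we now insert $QDu=qDu+\tilde qu_\alpha$, $\Pi Q=2\Pi q$ and $2Dq=2e^{-r}Dv-q(Du+D\bar u)$. The terms $qDu$ cancel, and
$$u_\tau=-\Pi(\tilde q\,u_\alpha)+\Pi\,[\,qD\bar u-2e^{-r}Dv+2q\,]. \tag{22}$$
With $M=(1+\epsilon\Lambda)^{-1}$, the first equation of (3) is solved by
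$$v=\sum_{k\ge0}\big[-M(ae^r-1)\big]^k\cos\alpha .$$

Expand the bracket in (22) in powers of $u$, $\bar u$ and $a-1$. By (2), $\|a-1\|_s\le C\|u\|_1^2$. By (19), the series converge when $\|u\|_2$ is below a constant independent of $s$.

No term in the bracket loses a derivative. Indeed, $DM$ has norm at most $1/\epsilon$, and (20) controls $\Pi(qD\bar u)=\Pi((q-\cos\alpha)D\bar u)$ at the same cost. Each term contains at most one of these two operations. We obtain
$$u_\tau=Lu+\Pi(bu_\alpha)+F,\qquad\|b\|_s\le C\|u\|_s,\qquad\|F\|_s\le C\epsilon^{-1}\|u\|_2\|u\|_s, \tag{23}$$
where $b=\sin\alpha-\tilde q$ is real. The constant depends only on $s\ge2$ and on a bound for $\Omega_1$, which controls multiplication by $e^{\pm i\alpha}$.

For real $b$, integration by parts gives
$${\rm Re}\,(P(bh_\alpha),Ph)_{L^2}={\rm Re}\,([P,b\partial_\alpha]h,Ph)_{L^2}-\tfrac12(b_\alpha Ph,Ph)_{L^2}. \tag{24}$$
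Taking $\Omega\equiv1$, we get $(\|u\|_s^2)'\le C(s,\epsilon)\|u\|_s^2$ while $\|u\|_2$ is small. The same bound holds for Fourier truncations of (22). The series also show that $b$ and $F$ are Lipschitz in $\|\cdot\|_2$, which controls the difference of two solutions bounded in $\|\cdot\|_3$. The usual Galerkin argument thus yields a unique $C^\infty$ solution. It continues as long as the unweighted norm $\|u\|_2$ stays below an absolute constant.

### 4B Perturbations below the threshold

In this subsection $A\lesssim B$ means $A\le\epsilon^{-K}B$ for some absolute $K$ and all small $\epsilon$. We write $\approx$ for bounds in both directions.

Choose $\Omega_n^2=(2m)_{|n|}/(8)_{|n|}$. This weight is admissible, because the ratios $(2m+n)/(8+n)$ are at least 1 and nonincreasing. Also, for $n\ge2$,
$$\langle n\rangle^3\Omega_n\approx n^{-1/2}W_n .$$
Define
$$Z=(1+\omega)D,\qquad\|h\|_X=\|h\|_3+\|Zh\|_3 .$$
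For fixed $\epsilon$ the weights grow polynomially, so smooth functions have finite norm. The Appendix establishes the following facts.

1. Products, conjugation, multiplication by $e^{\pm i\alpha}$, the operators $\Pi$, $M$, $DM$, $h\mapsto\tilde h$, and the map $(g,u)\mapsto\Pi(gD\bar u)$ are bounded in $X$ with norms $\lesssim1$.
2. $E(u)\approx\|u\|_X^2$ for $u=\Pi u$.
3. If $b$ is real and $b(\pi)=0$, then the real bilinear form of $E$ obeys $|E(u,\Pi(bu_\alpha))|\lesssim\|b\|_X\|u\|_X^2$.

To arrange $b(\pi)=0$ we follow the rear point. Let $\vartheta'=\tilde q(\pi+\vartheta,\tau)$ with $\vartheta(0)=0$, and put $\hat u(\alpha,\tau)=u(\alpha+\vartheta,\tau)$. Then $\hat u$ solves (22) with $\cos\alpha$ replaced by $\cos(\alpha+\vartheta)$, and with the extra term $\vartheta'\hat u_\alpha$.

The projected bracket in (22) is linear in this cosine, and it vanishes at $\hat u=0$ for every $\vartheta$. Suppose that $|\vartheta|+\|\hat u\|_X$ is below a suitable power of $\epsilon$. By fact 1, the expansion of Subsection 4A then gives
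$$\hat u_\tau=L\hat u+\Pi(\hat b\hat u_\alpha)+\hat F,\qquad\hat b=\sin\alpha-\tilde q(\alpha+\vartheta)+\tilde q(\pi+\vartheta),$$
where $\hat b(\pi)=0$ and
$$\|\hat b\|_X\lesssim|\vartheta|+\|\hat u\|_X,\qquad\|\hat F\|_X\lesssim(|\vartheta|+\|\hat u\|_X)\|\hat u\|_X,\qquad|\vartheta'+\sin\vartheta|\lesssim\|\hat u\|_X .$$
By (9) and facts 2 and 3, $E=E(\hat u)$ satisfies
$$E'\le-c\epsilon^2E+\epsilon^{-K_1}(|\vartheta|+E^{1/2})E,\qquad|\vartheta|'\le-\tfrac12|\vartheta|+\epsilon^{-K_1}E^{1/2},$$
with an absolute constant $K_1$.

Fix a large absolute $K_2\ge K_1+3$. While $|\vartheta|+E^{1/2}\le\epsilon^{K_2}$, these inequalities give
$$E(\tau)\le E(0)e^{-c\epsilon^2\tau/2},\qquad|\vartheta|\le2\epsilon^{-K_1}E(0)^{1/2}.$$
Since $u(0)=\ln(1-\omega^2\beta')$, fact 1 gives $E(0)^{1/2}\lesssim\|\beta\|_*$. If $\|\beta\|_*\le\epsilon^K$ with $K$ large, the bound $\epsilon^{K_2}$ is therefore never reached, and the solution is global.

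By (18), $|u|$ and $|Du|$ stay small and decay exponentially. This gives univalence and, by (5), strict convexity. Finally, $|a_0'-1|=|aQ_1-1|\lesssim\|\hat u\|_X$, so $a_0-\tau$ converges at the same rate. This proves (I).

### 4C Perturbations above the threshold

Now take $\Omega_n=\exp\{[\Psi(\epsilon|n|,\sigma)-\nu\sigma]/\epsilon\}$. By (13) this weight is admissible and $\Omega_1\le C$. Moreover,
$$\|h\|_s=e^{-\nu\sigma/\epsilon}\mathcal N_s(h).$$
The multiplier $P_n=\langle n\rangle^3\Omega_n$ satisfies the hypotheses of (21) with $\Theta=C(1+\sigma/\epsilon)$. Combining (14), (21), (23) and (24), we find
$$\mathcal N_3(u)'\le C\mathcal N_3(u)+C\,\Gamma\,\mathcal N_3(u)^2,\qquad\Gamma=\epsilon^{-1}(1+\sigma/\epsilon)e^{-\nu\sigma/\epsilon}.$$
The integral of $\Gamma$ is bounded independently of $\epsilon$. This is the purpose of $V$.

Let $g=-\omega^2\beta'$, and suppose that $\mathcal N_3(g)\le C\delta$ at $\tau=0$, with $\delta$ small. By (19), $\mathcal N_3(u(0)-g)\le C\delta^2$. The differential inequality then shows that the solution exists and is univalent on $[0,T]$, with $\mathcal N_3(u)\le C\delta$.

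By (19) and (23), $\mathcal N_2(\Pi(bu_\alpha)+F)\le C\Gamma\delta^2$. For either packet of Subsection 3D, (14) therefore gives
$$\mathcal N_2(u-u^a)\le C\Big[\delta^2+\mathcal N_2(g-u^a(0))+\sup_\tau\mathcal N_2(\rho)\Big]. \tag{25}$$

**The pole.** For $\beta=\eta R/(R-\omega)$ we have
$$e^{\Psi/\epsilon}g_n=-\eta R(n-1)\exp\{[\Psi(\xi,T)-\xi\ln R]/\epsilon\}.$$
The exponent is concave, with a nondegenerate maximum at $\xi_T$. Set $Y_*=-\eta R\,\xi_T\epsilon^{-1}e^{\mathcal S(T)/\epsilon}$. Near $\xi_T$, the sequence above differs from the initial Gaussian packet by $O(\sqrt\epsilon|Y_*|e^{-cd^2/\epsilon})$. Elsewhere, by concavity, it is exponentially small relative to $Y_*$ and decays geometrically. Hence
$$\mathcal N_3(g-u^a(0))\le C\epsilon^{-1/4}|Y_*| .$$

Since $\mathcal S$ is continuous and strictly increasing near $T_S$, we can choose $T=T_\epsilon\to T_S$ such that $|Y_*|=\epsilon^{5/4}$. Then (16) and (25) apply with $\delta=\sqrt\epsilon$, and $\mathcal N_2(u-u^a)\le C\epsilon$. By (18), $|Du-Du^a|\le C$.

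At $\tau=T_\epsilon$, summing the Gaussian gives
$$Du^a=Y_*\,\epsilon^{-3/2}A\,\xi_c\sqrt{2\pi w}\;e^{i\xi_c\alpha/\epsilon}\,(1+o(1)),\qquad|\alpha|\le\pi\epsilon/\xi_c .$$
The modulus is at least $c\epsilon^{-1/4}$, and the phase makes a full turn. By (5), $\kappa\le-c\epsilon^{-1/4}$ somewhere in this interval.

At earlier times, $|Du|\le C\epsilon^{-1/2}e^{-\nu\sigma/\epsilon}$. This is below 1 for $\sigma\ge(\epsilon/\nu)\ln(1/\epsilon)$, which completes the proof of (IIa).

**A deformation of order one.** Choose $S'\in(S,S_R)$, and construct the broad-band packet for $T=T_{S'}$. Take its support so narrow that $\Psi(\xi,T)-\xi\ln R\ge(S+S')/2$ on the support of $\psi(\cdot,0)$. Define the polynomial $\beta$ by $\beta(0)=0$ and $g=u^a(0)$. Then
$$\sup_{|\omega|<R}|\beta|\le\sum|g_n|R^n\le C\delta e^{-(S+S')/(2\epsilon)}\le e^{-S/\epsilon}.$$
By (17), (18) and (25),
$$u(\alpha,T)=\delta\int\psi(\xi,T)e^{i\xi\alpha/\epsilon}d\xi+O(\delta^2+\delta\epsilon),\qquad 0\le\alpha\le\frac{\pi\epsilon}{2\xi_0}.$$
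Up to a constant, the tangent angle is ${\rm Im}\,u-\alpha$, and it decreases along convex arcs. For narrow support and small fixed $\delta$, it increases by at least $\delta/2$ over this interval. This proves (IIb).

## 5 Summary and conclusion

For small $\epsilon$ the circle attracts a ball of radius $\epsilon^K$ in the norm $\|\cdot\|_*$. How small this ball is in a given direction depends on the Taylor coefficients of the perturbation. For analyticity radius $R$ the threshold is exponentially small, with the exact exponent (6).

For the perturbation $\eta\omega^{10}$ simulated in [1], (7) shows that the basin contains all $|\eta|\le c\epsilon^{K+5}$. The exponential fit found there at moderate $\epsilon$ therefore cannot describe the basin as $\epsilon\to0$.

The threshold (6) concerns convex relaxation. We have not determined whether the concave fronts of (II) later branch, form corners or recover, so for the full basin of attraction (6) is a lower bound. The exponent $K$ and the decay rate $c\epsilon^2$ have not been optimized.

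## Appendix: Estimates in the weighted norms

**Proof of (19)–(21).** Admissibility gives $\Omega_n\le\Omega_k\Omega_l$ whenever $|n|\le|k|+|l|$. Also $\langle n_1+\dots+n_k\rangle\le k\max\langle n_i\rangle$. Young's inequality and (18) now give (19). In (20) the output frequency is positive and does not exceed that of $g$, so the whole weight can be placed on $g$.

In (21) the coefficient of $b_lh_k$ is $ik(P_{k+l}-P_k)$. For $|l|\le|k|$, summing differences bounds it by $C\Theta\epsilon^{-1}\langle l\rangle\langle k\rangle^s\Omega_k\Omega_l$. For $|l|>|k|$, the bound on $|P_n|$ gives $C\Theta\epsilon^{-1}\langle k\rangle\langle l\rangle^s\Omega_k\Omega_l$. Young's inequality and (18) conclude the proof.

**Proof of fact 1.** Multiplication by $\omega^{\pm1}$ has norm $\lesssim1$ in each $\|\cdot\|_s$, $s\le3$. Since $Z$ is a derivation, (19) bounds products in $X$. Conjugation is bounded because $Z\bar h=-\omega\overline{Zh}$.

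For a multiplier $P$ we have $([Z,P]h)_{n+1}=n(P_n-P_{n+1})h_n$. Each of the four listed multipliers obeys $|P_n|+|n||P_{n+1}-P_n|\lesssim1$, and so is bounded in $X$. Finally,
$$Z\Pi(gD\bar u)=\Pi(Zg\cdot D\bar u)+\Pi(g\,ZD\bar u)-(gD\bar u)_1\,\omega^2 .$$
The functions $D\bar u$ and $ZD\bar u$ have only negative frequencies, and their norms $\|\cdot\|_1$ are $\lesssim\|u\|_3$. So (20) applies.

**Proof of fact 2.** Put
$$t^1_n=(j_n/n)^{1/2},\qquad t^2_n=t^1_n\,[\,n(W_{n+1}/W_n-1)-1\,],\qquad t_n^3=(ne_n)^{1/2}.$$
Since $(Zh)_{n+1}=nh_n+(n+1)h_{n+1}$, we have
$$j_n^{1/2}(W_nh_n+W_{n+1}h_{n+1})=n^{-1/2}W_n\,[\,t_n^1(Zh)_{n+1}+t_n^2h_{n+1}\,].$$
Hence, with normalized measure on the circle,
$$E(\Pi h)=\|(P^1Z+P^2)h\|_{L^2}^2+\|P^3h\|_{L^2}^2. \tag{26}$$
Here $P^{1,2}_{n+1}=n^{-1/2}W_nt_n^{1,2}$ and $P^3_n=n^{-1/2}W_nt^3_n$ for $n\ge2$, and all other entries vanish.

By (8) and (10), $t^1_n\approx t_n^3\approx1$. For $n\ge n_0$, the quantities $j_n/n$, $ne_n$ and $n(W_{n+1}/W_n-1)$ are explicit algebraic functions of $n$. They are holomorphic in $|n|>3m$, including infinity, and bounded by a power of $m$ on $|n|=4m$. By the maximum principle and Cauchy's estimate they are $\lesssim1$, with differences $\lesssim n^{-2}$. For $n\le n_0$ they are also $\lesssim1$, and in that range a factor $n$ is $\lesssim1$.

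Thus each $P^i$ satisfies the hypotheses of (21) with $s=3$ and $\Theta\lesssim1$. The nonzero entries of $P^1$ and $P^3$ are $\approx\langle n\rangle^3\Omega_n$. So the last term of (26) controls $\|u\|_3$, and the first term then controls $\|Zu\|_3$. This proves fact 2.

**Proof of fact 3.** Apply (24) to the two operators in (26). By (21), it remains only to bound
$$[Z,b\partial_\alpha]u=(Zb)u_\alpha-\omega\,bu_\alpha$$
in $\|\cdot\|_3$.

Since $b(\pi)=0$, we can write $b=(1+\omega)\check b$, where $|\check b_n|\le\sum_{|k|\ge|n|}|b_k|$. The weights are increasing, so
$$\langle n\rangle^2\Omega_n|\check b_n|\le m\sum_{|k|\ge|n|}\frac{\langle k\rangle^3\Omega_k|b_k|}{1+|k|}.$$
The dual Hardy inequality gives $\|\check b\|_2\lesssim\|b\|_3$.

Now use $\|h\|_3\lesssim\|h\|_2+\|h_\alpha\|_2$, together with
$$\partial_\alpha[(Zb)u_\alpha]=(Zb)_\alpha u_\alpha+b_\alpha Zu_\alpha,\qquad\partial_\alpha(bu_\alpha)=b_\alpha u_\alpha+i\check b\,Zu_\alpha,\qquad Zu_\alpha=(Zu)_\alpha-\omega u_\alpha .$$
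In each product one factor has norm $\|\cdot\|_2\lesssim\|b\|_X$, and the other has norm $\|\cdot\|_2\lesssim\|u\|_X$. Estimate (19) completes the proof.
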